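\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,paralist}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathscr L}
\newcommand{\cS}{\mathcal S}
\newcommand{\hX}{{\hat X}}
\newcommand{\hx}{{\hat x}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\dL}{\operatorname{dens}(\LL)}
\newcommand{\htop}{h_{\mathrm{top}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Entropy, invariant measures, and centralizers\\ of typical weak model sets}
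\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moody suggested that the entropy of a weak model set is proportional to the measure of the boundary of its window, and Schlottmann that a boundary of positive measure excludes unique ergodicity. Both statements are known to fail in general. We prove that both hold for every compact window $W\subseteq\R^m$ and almost every lattice $\LL\subset\R^d\times\R^m$. They also hold for every fixed Euclidean cut-and-project scheme with injective star map and almost every similar copy of $W$. In these situations we determine almost all fibres over the torus $(\R^d\times\R^m)/\LL$ and all invariant measures. The entropy equals $\dL\operatorname{vol}(\partial W)\log2$ and is attained by a unique measure. Using the maximal equicontinuous generic factor we then show, for any two Haar regular windows and almost every lattice, that the two systems are conjugate only if the windows are translates of each other, and that the centralizer is trivial. For $m\leqslant2$ we determine exactly which sets of similarities can be exceptional for the two conjectures: they are the subsets of $\sigma$-compact null sets.
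\end{abstract}

\section{Introduction}

A weak model set is built from a cocompact lattice $\LL$ in a product $G\times H$ of abelian groups and a compact window $W\subseteq H$: one keeps the lattice points in the strip $G\times W$ and projects them to $G$. Translating the lattice gives a family of point sets parametrized by the compact group $\hX=(G\times H)/\LL$, and Haar measure on $\hX$ induces the \emph{Mirsky measure} on this family. Keller \cite{Keller} proved that $\hX$ is the \emph{maximal equicontinuous generic factor (MEGF)} of the support of this measure, provided $W$ is Haar regular and aperiodic. As this factor is the same for all such windows, whatever distinguishes one window from another must be found in its fibres.

If $m_H(\partial W)=0$, almost all fibres are singletons, and the system is uniquely ergodic with entropy zero \cite{Schlottmann,BLR}. Two conjectures have guided the work on the remaining case, see the introductions of \cite{HR,JLO}. The first, going back to Schlottmann \cite{Schlottmann}, says that unique ergodicity fails when $m_H(\partial W)>0$. The second is Moody's suggestion that entropy is related to $\partial W$ as density is related to $W$, that is,
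\begin{equation}\label{eq:moody}
\htop=\dL\cdot m_H(\partial W)\cdot\log2 .
\end{equation}
Huck and Richard \cite{HR} proved the upper bound. Equality holds for the $k$-free lattice points \cite{PH} and for many other arithmetic examples, for which the measure of maximal entropy is known as well \cite{Peckner,KLW,DKS,Cellarosi}. With Euclidean internal space, J\"ager, Lenz and Oertel \cite{JLO} obtained \eqref{eq:moody} for windows made by filling the gaps of a Cantor set at random, and they constructed some deterministic windows with positive entropy. On the other hand, both conjectures were disproved for odometers $H$ in \cite{BJL} and for Euclidean $H$ in \cite{FGJO}. The Euclidean results on either side concern windows constructed for the purpose. They leave open what to expect from a given window.

We show that both conjectures are true for \emph{every} window once the lattice is chosen at random. One may also keep a Euclidean lattice with injective star map fixed, for instance the one of the Fibonacci chain, and choose the size and orientation of the window at random. So Moody's analogy is correct in the following form: the density formula holds for almost all translates of a window, and the entropy formula holds for almost all similar copies of it.

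In the next section we determine the fibres. Over almost every point of $\hX$, the points that come from $\partial W$ can be kept or deleted without any restriction (Theorem~\ref{theo:free}). Such independence was established for special Euclidean windows in \cite{JLO}, and for $\mathcal B$-free systems by arithmetic means in \cite{Keller-heredity}. Here it comes from a continuity argument in the spirit of Steinhaus' theorem on difference sets, which needs no information about the window.

In Section~\ref{sec:entropy} we deduce a description of all invariant measures, formula \eqref{eq:moody}, and the uniqueness of the measure of maximal entropy (Theorem~\ref{theo:entropy}). The same result shows that the coding of almost every rotation of $\T^m$ by a given compact set $W$ has entropy $\operatorname{vol}(\partial W)\log2$.

Section~\ref{sec:rigidity} deals with centralizers. These are known to be trivial for several classes of hereditary arithmetic systems \cite{Mentzen,Keller,BBHLN}, and \cite[Remark~4.2]{Keller} isolates dynamical hypotheses, heredity among them, on which the proof given there rests. We prove triviality for every Haar regular Euclidean window and almost every lattice, whether the system is hereditary, minimal, or neither. The proof also shows that two given windows lead to conjugate systems only if they are translates (Theorem~\ref{theo:rigidity}).

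In Section~\ref{sec:exceptional} we ask how large the exceptional set can be. For $m\geqslant2$, neither rotations alone nor dilations alone rescue the two conjectures, and for $m\leqslant2$ we characterize the possible exceptional sets (Theorem~\ref{theo:exceptional}).

\section{The fibres over the torus}\label{sec:fibres}

\paragraph{Assumptions and notations}
We use the framework of \cite{KR,Keller}.
\begin{compactenum}[(1)]
\item $G$ is $\R^d$ or $\Z^d$, with Lebesgue or counting measure $m_G$, and $H$ is a locally compact second countable abelian group with Haar measure $m_H$.
\item $\LL\subset G\times H$ is a cocompact lattice that projects injectively to $G$ and densely to $H$. Its elements are written $l=(l_G,l_H)$. The translation action of $G$ on $\hX=(G\times H)/\LL$ is minimal, and Haar measure $m_\hX$ is its only invariant probability measure.
\item For $V\subseteq H$ and $\hx=(g,h)+\LL$ let $\Lambda_V(\hx):=\{g+l_G:\ l\in\LL,\ h+l_H\in V\}$. For Borel sets $V\subseteq H$ and $C\subseteq G$, Weil's formula gives
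\begin{equation}\label{eq:weil}
\int\card(\Lambda_V(\hx)\cap C)\,dm_\hX(\hx)=\dL\,m_G(C)\,m_H(V).
\end{equation}
\item A \emph{window} is a compact set $W\subseteq H$ with $m_H(W)>0$. It is \emph{topologically regular} if $W=\overline{\inn W}$, \emph{Haar regular} if $W=\supp(m_H|_W)$, and \emph{aperiodic} if $W+h\neq W$ for all $h\ne0$.
\end{compactenum}

\paragraph{The dynamical systems}
The sets $\Lambda_W(\hx)$ are uniformly discrete with a common constant. We identify point sets with their Dirac combs and use the vague topology. As $W$ and $H\setminus\inn W$ are closed,
\[
\cS:=\{(\hx,\Lambda):\ \hx\in\hX,\ \Lambda_{\inn W}(\hx)\subseteq\Lambda\subseteq\Lambda_W(\hx)\}
\]
is a compact space on which $G$ acts by translation. It contains the closure $Y_W$ of the graph of $\Lambda_W$. The image of $m_\hX$ on this graph is an ergodic measure, the \emph{graph measure}, and we denote its support by $Y$. Let $X_W$ and $X$ be the projections of $Y_W$ and $Y$ to the second coordinate.\footnote{In \cite{Keller} these two spaces are called $\mathcal M_W^G$ and $X^G$.} Then $X$ is the support of the Mirsky measure. It is the orbit closure of $\Lambda_W(\hx)$ for almost every $\hx$, while $X_W$ contains this orbit closure for every $\hx$.

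\begin{definition}
The window has \emph{free boundary} if $Y$ and $\cS$ have the same fibre over $m_\hX$-almost every $\hx$.
\end{definition}

\begin{definition}
Let $L$ be a countable abelian group and $(\Gamma,\rho)$ a probability space. Suppose that each $\gamma\in\Gamma$ comes with an isomorphism of $L$ onto a lattice $\LL_\gamma\subset G\times H$ as above, and denote by $\gamma(l)$ the $H$-component of the image of $l\in L$. The family $(\LL_\gamma)$ is \emph{diffuse} if, for each $l\neq0$, the map $\gamma\mapsto\gamma(l)$ is measurable and its distribution is absolutely continuous with respect to $m_H$.
\end{definition}

Once $\gamma$ is fixed, we identify $L$ with $\LL=\LL_\gamma$, so that $l_H=\gamma(l)$.

\begin{example}\label{ex:families}
In the following cases $\rho$ is a probability measure equivalent to Haar measure. Parameters for which the projection conditions fail form a null set and are discarded.
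\begin{compactenum}[a)]
\item \emph{All Euclidean lattices.} Let $G=\R^d$, $H=\R^m$ and $\LL_M=M\Z^{d+m}$, $M\in GL_{d+m}(\R)$.
\item \emph{Similar copies of a window.} Let $G=\R^d$, $H=\R^m$, and fix a lattice $\LL$ for which also $l\mapsto l_H$ is injective. Let $\Sim(m)$ be the group of maps $\lambda R$ with $\lambda>0$ and $R\in SO(m)$. The lattices $\LL_A=(\id\times A^{-1})\LL$, $A\in\Sim(m)$, form a diffuse family, as one sees in polar coordinates. The pairs $(\LL_A,W)$ and $(\LL,AW)$ produce the same point sets and the same right hand side in \eqref{eq:moody}.
\item \emph{Codings of rotations.} Let $G=\Z$, $H=\T^m$ and $\LL_\alpha=\{(n,n\alpha):n\in\Z\}$, $\alpha\in\T^m$.
\end{compactenum}
\end{example}

The rest of the paper builds on the following theorem.

\begin{theorem}\label{theo:free}
Let $(\LL_\gamma)$ be a diffuse family and $W$ any window. For $\rho$-almost every $\gamma$:
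\begin{compactenum}[a)]
\item $W$ has free boundary.
\item If $W$ is topologically regular, then $X$ is the unique minimal subset of $X_W$.
\item If $\inn W=\emptyset$, then $X$ is hereditary, i.e.\ it contains all subsets of each of its elements.
\end{compactenum}
\end{theorem}

\noindent The proof is given in Subsection~\ref{subsec:proof-free}, after two lemmas.

\subsection{Symbolic coordinates}

For $h\in H$ let $\varphi(h):=(1_W(h+l_H))_{l\in\LL}$, and for $\omega\in\{0,1\}^\LL$ let $\Lambda(\omega):=\{l_G:\omega_l=1\}$. Denote by $\Omega\subseteq H\times\{0,1\}^\LL$ the support of the image of $m_H$ under $h\mapsto(h,\varphi(h))$, and by $\Omega_h$ its section at $h$. So $\omega\in\Omega_h$ if and only if
\begin{equation}\label{eq:Omega}
m_H\{h'\in U:\ \varphi(h')|_F=\omega|_F\}>0\quad\text{for all open $U\ni h$ and all finite $F\subset\LL$.}
\end{equation}
The set $\Omega$ is contained in the closed set $\Sigma:=\{(h,\omega):\omega\leqslant\varphi(h)\}$. If $C\subseteq H$ is compact, the points $l_G$ with $l_H\in W-C$ form a locally finite set. Hence $\omega\mapsto\Lambda(\omega)$ is a homeomorphism from the compact set $\{\omega:\omega\leqslant\varphi(h)\text{ for some }h\in C\}$ onto its image.

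\begin{lemma}\label{lemma:coordinates}
Let $\hx=(g,h)+\LL$. Then $(\hx,\Lambda)\in Y$ if and only if $\Lambda=g+\Lambda(\omega)$ for some $\omega\in\Omega_h$.
\end{lemma}

\begin{proof}
The map $(g',h',\omega)\mapsto((g',h')+\LL,\ g'+\Lambda(\omega))$ is continuous on $G\times\Sigma$. Let $N$ be a compact neighbourhood of $(g,h)$ that injects into $\hX$. The compact set of triples above $N$ is mapped bijectively, hence homeomorphically, onto the set of all $(\hx',\Lambda')$ with $\hx'\in N+\LL$ and $\Lambda'\subseteq\Lambda_W(\hx')$. This homeomorphism carries the product of $m_G$ and the measure defining $\Omega$ to a constant multiple of the graph measure. So the two supports correspond above the interior of $N$.
\end{proof}

\subsection{Moving one lattice point at a time}

The next lemma moves one lattice point off the boundary while any finite number of others stay in prescribed sets. These sets may be nowhere dense.

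\begin{lemma}\label{lemma:push}
Let $(\LL_\gamma)$ be a diffuse family, $F\subset L$ finite, $k\in F$ and $U\subseteq H$ open. Let $V$ and $D_l$ $(l\in F\setminus\{k\})$ be Borel subsets of $H$. For $D\subseteq H$ put
\[
S_\gamma(D):=\{h\in U:\ h+\gamma(k)\in D\text{ and }h+\gamma(l)\in D_l\text{ for all }l\in F\setminus\{k\}\}.
\]
\begin{compactenum}[a)]
\item Let $y\in\supp(m_H|_V)$. For almost every $\gamma$, if $S_\gamma(\{y\})\neq\emptyset$, then $m_H(S_\gamma(V))>0$.
\item Let $D\subseteq\supp(m_H|_V)$ be Borel. For almost every $\gamma$, if $m_H(S_\gamma(D))>0$, then $m_H(S_\gamma(V))>0$.
\end{compactenum}
\end{lemma}

\begin{proof}
The set $E:=\{\gamma:m_H(S_\gamma(V))=0\}$ is measurable by Tonelli's theorem. Choose a continuous function $u:H\to[0,1]$ with $\{u>0\}=U$ and define
\[
\Psi(y):=\int_E u(y-\gamma(k))\prod_{l\in F\setminus\{k\}}1_{D_l}(y+\gamma(l-k))\,d\rho(\gamma)\qquad(y\in H).
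\]
For $l\neq k$ let $p_l\in L^1(m_H)$ be the density of the distribution of $\gamma(l-k)$. Then
\[
\begin{split}
|\Psi(y)-\Psi(y')|\leqslant{}&\int|u(y-\gamma(k))-u(y'-\gamma(k))|\,d\rho(\gamma)\\
&+\sum_{l\in F\setminus\{k\}}\int|1_{D_l}(y+z)-1_{D_l}(y'+z)|\,p_l(z)\,dm_H(z).
\end{split}
\]
As $y'\to y$, the first term tends to $0$ by dominated convergence. So do the others, because translation is continuous in $L^1_{loc}(m_H)$, the indicator functions are bounded, and $p_l$ is integrable. Hence $\Psi$ is continuous.

The substitution $y=h+\gamma(k)$ gives, for every Borel set $D$,
\begin{equation}\label{eq:tonelli}
\int_D\Psi\,dm_H=\int_E\int_{S_\gamma(D)}u\,dm_H\,d\rho(\gamma).
\end{equation}
For $D=V$ the right hand side is zero. So $\Psi$ vanishes almost everywhere on $V$ and, being continuous, everywhere on $\supp(m_H|_V)$. The identity $\Psi(y)=0$ says that $S_\gamma(\{y\})=\emptyset$ for almost all $\gamma\in E$, which is a). For $D$ as in b), \eqref{eq:tonelli} shows that $m_H(S_\gamma(D))=0$ for almost all $\gamma\in E$.
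\end{proof}

\subsection{Free boundary, minimality and heredity}\label{subsec:proof-free}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
Fix a countable base of relatively compact open subsets of $H$. A \emph{cell} is a set
\[
\{h\in U:\ h+\gamma(l)\in D_l\text{ for all }l\in F\},
\]
where $U$ is a basic open set, $F\subset L$ is finite, and each $D_l$ is one of $\inn W$, $\partial W$ and $H\setminus W$. There are countably many such data. As $H\setminus W$ is open, we have $\partial W\subseteq\supp(m_H|_{H\setminus W})$, and likewise $\partial W\subseteq\supp(m_H|_{\inn W})$ if $W$ is topologically regular. By Lemma~\ref{lemma:push}b, almost every $\gamma$ therefore has the following property:
\begin{itemize}
\item[$(\ast)$] A cell of positive measure keeps positive measure when one entry $D_k=\partial W$ is replaced by $H\setminus W$ or, if $W$ is topologically regular, by $\inn W$.
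\end{itemize}
Fix such a $\gamma$. Let $H_0$ be the complement of the union of all cells of measure zero. It has full measure.

\smallskip\noindent
a) Let $h\in H_0$, and let $\omega$ satisfy $1_{\inn W}(h+l_H)\leqslant\omega_l\leqslant1_W(h+l_H)$ for all $l$. Given a basic $U\ni h$ and a finite $F$, the corresponding cell that contains $h$ has positive measure. Go through the indices $k\in F$ with $D_k=\partial W$ and $\omega_k=0$, and replace $D_k$ by $H\setminus W$ for one after the other. By $(\ast)$ the resulting cell has positive measure. Since $\partial W\subseteq W$, each of its points $h'$ satisfies $\varphi(h')|_F=\omega|_F$. So $\omega\in\Omega_h$ by \eqref{eq:Omega}, and Lemma~\ref{lemma:coordinates} gives the assertion.

\smallskip\noindent
b) Call $h'$ nonsingular if $h'+l_H\notin\partial W$ for all $l$. Such points are dense by Baire's theorem, and for them $\cS$ has exactly one point above $(g,h')+\LL$, for each $g\in G$. A nonempty closed invariant set $Y_1\subseteq Y_W$ projects onto $\hX$, so it contains all these points.

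Now take a cell containing a given $h\in H_0$ and replace all its entries $\partial W$ by $\inn W$. The result is open, and it is nonempty by $(\ast)$. So it contains a nonsingular $h'$, and $\varphi(h')|_F=\varphi(h)|_F$. As $U\ni h$ and $F$ were arbitrary, $Y_1$ contains $(\hx,\Lambda_W(\hx))$ for all $\hx=(g,h)+\LL$ with $h\in H_0$. Hence $Y\subseteq Y_1$. Taking preimages, we see that every nonempty closed invariant subset of $X_W$ contains $X$.

\smallskip\noindent
c) Let $\omega\in\Omega_h$ and $\omega'\leqslant\omega$. For every open $U\ni h$ and finite $F$ there is $h'\in U\cap H_0$ with $\varphi(h')|_F=\omega|_F$. By the proof of a), the coordinatewise product $\omega'\varphi(h')$ lies in $\Omega_{h'}$, and it agrees with $\omega'$ on $F$. As $\Omega$ is closed, $\omega'\in\Omega_h$. Now apply Lemma~\ref{lemma:coordinates}.
\end{proof}

\section{Invariant measures and entropy}\label{sec:entropy}

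All measures in this section are probability measures. The entropy of an $\R^d$-action is that of its $\Z^d$-subaction; see \cite{BLR} for the relation to pattern counting. We need the following fact from \cite[Lemma~3.2 and Theorem~3.1]{Keller}, in which $X_t$ denotes the set of points of $X$ with dense orbit.
\begin{itemize}
\item[(K)] Let $W$ be Haar regular and aperiodic. For each $\Lambda\in X_t$ there is exactly one $\pi(\Lambda)\in\hX$ with $\Lambda\subseteq\Lambda_W(\pi(\Lambda))$. The map $\pi:X_t\to\hX$ is continuous and equivariant, and it is the MEGF of $(X,G)$.
\end{itemize}
Define an invariant measure $\mu_*$ on $\cS$ as follows. Choose $\hx$ according to $m_\hX$, keep all points of $\Lambda_{\inn W}(\hx)$, and keep each point of $\Lambda_{\partial W}(\hx)$ independently with probability $1/2$. Let $\nu_*$ be the distribution of the resulting point set.

\begin{theorem}\label{theo:entropy}
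Suppose that $W$ has free boundary, and let $X_1$ be a closed invariant set with $X\subseteq X_1\subseteq X_W$.
\begin{compactenum}[a)]
\item The invariant measures on $X_1$ are exactly the projections of the invariant measures on $\cS$. All of them are carried by $X$.
\item $\htop(X_1,G)=\dL\,m_H(\partial W)\log2$, and $\nu_*$ is the only measure of maximal entropy.
\item If $m_H(\partial W)=0$, then $X_1$ is uniquely ergodic. Otherwise its invariant measures form the Poulsen simplex, i.e.\ there is more than one of them and the ergodic ones are dense.
\item If $W$ is Haar regular and aperiodic, then $\nu_*(X_t)=1$, and the MEGF is the Kronecker factor of $\nu_*$. The rest of the spectrum is absolutely continuous.
\end{compactenum}
\end{theorem}

By Theorem~\ref{theo:free} this applies to every window and almost every member of each family in Example~\ref{ex:families}. We spell out the case of a fixed lattice.

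\begin{corollary}[The conjectures of Moody and Schlottmann]\label{coro:conjectures}
Let $\LL\subset\R^d\times\R^m$ be as in Example~\ref{ex:families}b and let $W\subseteq\R^m$ be any window. For almost every $A\in\Sim(m)$, the orbit closure of $\Lambda_{AW}(\hx)$ has entropy $\dL\,m_H(\partial(AW))\log2$, has a unique measure of maximal entropy, and is uniquely ergodic if and only if $m_H(\partial W)=0$. This holds for almost all $\hx$, and for all $\hx$ if $W$ is topologically regular.
\end{corollary}

Once the fibres are known, the proof of the theorem runs along lines familiar from $\mathcal B$-free systems \cite{Peckner,KLW,KLW2,DKS}.

\begin{proof}[Proof of Theorem~\ref{theo:entropy}]
a) An invariant measure on $\cS$ has marginal $m_\hX$, so it is carried by $Y$. Conversely, as $G$ is amenable, every invariant measure on $X_W$ lifts to one on $Y_W\subseteq\cS$.

\smallskip\noindent
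b) Let $\mu$ be invariant on $\cS$ with projection $\nu$. It is a joining of $\nu$ with a system of entropy zero, so $h(\mu)=h(\nu)$. Put $c:=\dL\,m_H(\partial W)$ and $C_N:=[0,N)^d\cap G$. List the points of $\Lambda_{\partial W}(\hx)\cap C_N$ lexicographically, and let $\xi_N(\hx,\Lambda)$ be the binary word that tells which of them belong to $\Lambda$.

The function $\xi_1$ takes finitely many values. Given $\hx$, its translates over $C_N\cap\Z^d$ carry the same information as $\xi_N$, and its translates over $\Z^d$ determine $\Lambda$. The Abramov--Rokhlin formula \cite{WZ}, by which entropy is the entropy of a factor plus the conditional entropy over it, and subadditivity give
\[
h(\mu)=\inf_{N}N^{-d}H_\mu(\xi_N\mid\hx).
\]
By \eqref{eq:weil},
\[
H_\mu(\xi_N\mid\hx)\leqslant\log2\int\card(\Lambda_{\partial W}(\hx)\cap C_N)\,dm_\hX(\hx)=cN^d\log2,
\]
with equality if and only if, for almost every $\hx$, all words of the given length are equally likely. Hence $h(\mu)\leqslant c\log2$, with equality if and only if $\mu=\mu_*$.

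Assertion b) now follows from a) and the variational principle \cite{Misiurewicz}. For $G=\R^d$ note that averaging a $\Z^d$-invariant measure over $[0,1)^d$ makes it $G$-invariant and, by concavity, does not lower its entropy.

\smallskip\noindent
d) Consider functions $\psi=f-\mathbb E_{\mu_*}(f\mid\hx)$, where $f$ is bounded and depends only on $\hx$ and on the part of $\Lambda$ in a bounded region. They are dense in $L^2(\mu_*)\ominus L^2(m_\hX)$. By conditional independence, $\psi$ is orthogonal to its translates by all sufficiently large $g\in G$. So its spectral measure has a compactly supported Fourier transform and is absolutely continuous. It follows that $\mu_*$ is ergodic with Kronecker factor $\hX$.

The conditional measures of $\mu_*$ have full support in the fibres of $\cS$. Hence every open set of positive graph measure has positive $\mu_*$-measure, and $\supp(\nu_*)=X$. By ergodicity $\nu_*(X_t)=1$, so (K) shows that $\hx=\pi(\Lambda)$ almost surely. Thus the projection from $\mu_*$ to $\nu_*$ is an isomorphism.

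\smallskip\noindent
c) If $c=0$, almost all fibres of $\cS$ are singletons. If $c>0$, then $\nu_*$ differs from the Mirsky measure, which has entropy zero. It remains to approximate an invariant measure $\mu=\int\mu_\hx\,dm_\hX$ on $\cS$ by ergodic ones.

Choose an ergodic measure on $\hX\times(G/N\Z^d)$, and regard the second coordinate as a partition of $G$ into translates of $C_N$. Given $\hx$ and this partition, choose $\Lambda$ independently in the different cubes, in each cube with the distribution that $\mu_\hx$ induces there. The resulting measure is invariant, and it is ergodic by the argument in d), now over the base $\hX\times(G/N\Z^d)$. Let $\mu_N$ be its image on $\cS$. A fixed bounded region lies inside one cube with probability $1-O(1/N)$, and in that event the part of $\Lambda$ in the region has the conditional distribution prescribed by $\mu_\hx$. Hence $\mu_N\to\mu$.
\end{proof}

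\begin{remark}
Let $W$ be merely a relatively compact Borel set, and define $Y$ and $X$ as before. Put $W^+:=\supp(m_H|_W)$ and $W^-:=H\setminus\supp(m_H|_{H\setminus W})$. Lemma~\ref{lemma:push}b applies to $D=W^+\setminus W^-$ with both $V=W$ and $V=H\setminus W$. So the proofs of Theorems~\ref{theo:free}a and~\ref{theo:entropy}b go through with $W^-$ and $W^+$ in place of $\inn W$ and $W$ in the definition of $\cS$. They give $\htop(X,G)=\dL\,m_H(W^+\setminus W^-)\log2$ for almost every $\gamma$.
\end{remark}

\section{Conjugacies and centralizers}\label{sec:rigidity}

In this section $G=\R^d$ and $H=\R^m$, so every window is aperiodic. We consider two Haar regular windows $W,W'$ with the same lattice, and mark the objects belonging to $W'$ by a prime. Both systems have the same MEGF. Nevertheless they are almost never conjugate.

\begin{theorem}\label{theo:rigidity}
Let $(\LL_\gamma)$ be a diffuse family and $W,W'\subseteq\R^m$ Haar regular windows. For $\rho$-almost every $\gamma$ the following holds. If $\Phi:X\to X'$ is a homeomorphism that commutes with the translations, then $W'$ is a translate of $W$, $X'=X$, and there is $g\in G$ such that $\Phi\Lambda=\Lambda+g$ for all $\Lambda\in X$. In particular, the centralizer of $(X,G)$ is trivial.
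\end{theorem}

The \emph{type} $\tau(h)$ of a point $h\in H$ is defined to be $\{1\}$ on $\inn W$, $\{0\}$ on $H\setminus W$, and $\{0,1\}$ on $\partial W$. By Haar regularity, every neighbourhood of a boundary point meets both $W$ and $H\setminus W$ in positive measure. Together with the compactness of $\{0,1\}^\LL$ this gives
\begin{equation}\label{eq:type}
\{\omega_l:\ \omega\in\Omega_h\}=\tau(h+l_H)\qquad\text{for all }h\in H,\ l\in\LL.
\end{equation}

\subsection{Local rules from the MEGF}

The first lemma holds for every lattice. Its use of the MEGF, and the comparison of $\Phi\Lambda$ with $\Lambda$ in part c), follow \cite[Section~4.2]{Keller}. For $k\in\LL$ write $(\sigma_k\omega)_l:=\omega_{l+k}$, so that $\Lambda(\sigma_k\omega)=\Lambda(\omega)-k_G$ and $\sigma_k\Omega_h=\Omega_{h+k_H}$.

\begin{lemma}\label{lemma:local}
Let $\Phi:X\to X'$ be a conjugacy. After composing $\Phi$ with a translation, there is $t\in H$ with the following properties.
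\begin{compactenum}[a)]
\item The formula $\Lambda(\Phi\omega)=\Phi\Lambda(\omega)$ defines bijections $\Phi:\Omega_h\to\Omega'_{h+t}$ that commute with the shifts~$\sigma_k$.
\item For each compact $C\subseteq H$ there is a finite $F\subset\LL$ with $0\in F$ such that $(\Phi\omega)_0$ is a function of $\omega|_F$ on $\bigcup_{h\in C}\Omega_h$, and $(\Phi^{-1}\omega)_0$ is a function of $\omega|_F$ on $\bigcup_{h\in C}\Omega'_h$.
\item If $W'=W+t$, then $X'=X$ and $\Phi=\id$.
\end{compactenum}
Composing further with the translation by $-k_G$, where $k\in\LL$, replaces $t$ by $t+k_H$.
\end{lemma}

\begin{proof}
We have $\Phi(X_t)=X'_t$. By (K), the map $\pi'\circ\Phi-\pi$ is continuous and invariant on $X_t$, hence constant. Composing $\Phi$ with the translation by $g$ adds $(g,0)$ to this constant. So we may assume that it equals $(0,t)+\LL$, and the last sentence of the lemma is clear.

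The points of $Y$ above $X_t$ are the pairs $(\pi(\Lambda),\Lambda)$. They have full graph measure and are therefore dense. Hence $(\hx,\Lambda)\mapsto(\hx+(0,t),\Phi\Lambda)$ maps $Y$ into $Y'$, and by symmetry onto $Y'$. With Lemma~\ref{lemma:coordinates} this proves a).

By the observation preceding Lemma~\ref{lemma:coordinates}, $\omega\mapsto\Phi\omega$ is continuous on the compact set $\bigcup_{h\in C}\Omega_h$. So $(\Phi\omega)_0$ depends there on finitely many coordinates. The same applies to $\Phi^{-1}$, which proves b).

In case c) we have $\Lambda_{W'}(\hx+(0,t))=\Lambda_W(\hx)$. So $X'=X$, and $\Phi\Lambda\subseteq\Lambda$ for almost all $\Lambda=\Lambda_W(\hx)$. By continuity this inclusion holds on all of $X$. It holds for $\Phi^{-1}$ too, so that $\Lambda=\Phi^{-1}\Phi\Lambda\subseteq\Phi\Lambda\subseteq\Lambda$.
\end{proof}

\subsection{Local symmetries of nowhere dense sets}

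The vector $t$ may depend on $\gamma$ in an uncontrolled way. The next lemma, in which no lattice appears, will remove this dependence. Call $s\in\R^m$ a \emph{local symmetry} of a set $K$ at $y\in K$ if $K$ and $K-s$ agree in a neighbourhood of $y$.

\begin{lemma}\label{lemma:symmetries}
Let $K\subseteq\R^m$ be nonempty, compact and nowhere dense. There are a nonempty relatively open set $Z\subseteq K$ and a subgroup $P\subseteq\R^m$ of measure zero such that every local symmetry $s$ at a point $y\in Z$ satisfies $y+s\in Z$ and $s\in P$.
\end{lemma}

\begin{proof}
Call $u$ a \emph{period} on an open ball $B$ if $1_K(z)=1_K(z+u)$ whenever $z,z+u\in B$. By convexity, integer multiples of periods on $B$ are periods on $B$. For $y\in K$ let $T(y)$ be the set of all $v$ such that, on some ball around $y$, all real multiples of $v$ are periods.

Choose a maximal linearly independent subset of $T(y)$. Moving along its elements one after the other shows that their whole span consists of periods on a smaller ball around $y$. So $T(y)$ is a linear subspace, and a single ball serves all its elements. It follows that $T(y')\supseteq T(y)$ for $y'\in K$ near $y$, and that $T(y)\neq\R^m$ because $K$ is nowhere dense. Also $T(y+s)=T(y)$ for each local symmetry $s$ at $y$.

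Let $T$ be one of the spaces $T(y)$ of maximal dimension, and put $Z:=\{y\in K:T(y)=T\}$. This set is relatively open and is preserved by local symmetries. For each ball $B$ with rational centre and radius that meets $Z$ let
\[
S_B:=\{s:\ K\cap B=(K-s)\cap B\}.
\]
We claim that $S_B$ meets only countably many cosets of $T$. Then the group $P$ generated by $T$ and all $S_B$ is a countable union of cosets of $T$ and has the required properties.

If the claim fails, $S_B$ contains an uncountable set of points from distinct cosets, and this set has a non-isolated point. So there are $s_n,s\in S_B$ with $u_n:=s_n-s\to0$ and $u_n\notin T$. Each $u_n$ is a period on $B$, because for $z,z+u_n\in B$ we have
\[
1_K(z)=1_K(z+s_n)=1_K((z+u_n)+s)=1_K(z+u_n).
\]
Fix $y\in B\cap Z$ and a ball $B(y,2r)\subseteq B$ on which all elements of $T$ are periods. Let $w_n\neq0$ be the component of $u_n$ orthogonal to $T$. As soon as $|u_n|<r$, it is a period on $B(y,r)$.

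Passing to a subsequence, $w_n/|w_n|$ converges to a unit vector $w\perp T$. Each real multiple $\lambda w$ is a limit of integer multiples of the $w_n$. As $K$ is closed, $z\in K$ implies $z+\lambda w\in K$ whenever both points lie in $B(y,r)$, and the converse follows by using $-\lambda$. Hence $w\in T(y)=T$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:rigidity}}

\paragraph{Step 1: Objects that do not depend on $\gamma$.}
Translating $W'$ does not change $X'$, so we assume $W\cap W'=\emptyset$. If $\partial W\cup\partial W'$ has positive measure, let $K$ be the support of the restriction of $m_H$ to this set. Otherwise let $K:=\partial W\cup\partial W'$. Take $Z$ and $P$ from Lemma~\ref{lemma:symmetries}, and put $Z_1:=Z\cap W$ and $Z_2:=Z\cap W'$. There is at most one $s\in\R^m$ with
\begin{equation}\label{eq:s}
\overline{Z_2}=\overline{Z_1}+s.
\end{equation}

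Suppose that it exists. For types $a,a'$ let $D(a,a'):=\{h:\tau(h)=a,\ \tau'(h+s)=a'\}$. Say that the pair $(a,a')$ \emph{occurs} at $y$ if $y\in\supp(m_H|_{D(a,a')})$. Call $y$ \emph{matched} by a permutation $\beta$ of $\{0,1\}$ if $a'=\beta(a)$ for all pairs that occur at $y$.

We claim that $W'=W+s$ if every point is matched by one of the two permutations. Each pair that occurs sufficiently near $y$ also occurs at $y$, so the points matched by a given permutation form an open set. On the intersection of these two open sets $\tau=\{0,1\}$ almost everywhere, so the intersection is empty, $\partial W$ being closed and nowhere dense. All distant points are matched by the identity. As $\R^m$ is connected, all points are. Hence $W'$ and $W+s$ agree up to a null set, and by Haar regularity they are equal.

So if $s$ exists and $W'\neq W+s$, we can fix a point $y_*$ that is not matched.

\paragraph{Step 2: The choice of $\gamma$.}
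Almost every $\gamma$ has the following properties for all finite $F\subset L$.
\begin{compactenum}[(G1)]
\item $\gamma(l)\notin P$ for all $l\neq0$.
\item The points $y\in K\cap W$ with $y+\gamma(l)\notin\partial W$ for all $l\in F\setminus\{0\}$ are dense in $K\cap W$. The same holds for $W'$.
\item If $y_*$ is defined and $(a,a')$ occurs at $y_*$, then there are $h,h'\in D(a,a')\cap B(y_*,1)$ such that, for all $l\in F\setminus\{0\}$,
\[
\tau(h+\gamma(l))=\{1_{\inn W}(y_*+\gamma(l))\},\qquad
\tau'(h'+s+\gamma(l))=\{1_{\inn W'}(y_*+s+\gamma(l))\}.
\]
\end{compactenum}
Property (G1) holds because $P$ is a null set. If both boundaries are null, (G2) holds because each point of a fixed countable dense subset of $K$ has the required property for almost all $\gamma$.

Otherwise, let $U$ be a basic open set that meets $K\cap W$. Then $m_H(U\cap\partial W)>0$, so some cell in $U$ with index set $F\cup\{0\}$ and $D_0=\partial W$ has positive measure. By $(\ast)$ it keeps positive measure when all other entries $\partial W$ are replaced by $H\setminus W$. Almost all points of the new cell lie in $K$. This proves (G2).

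For (G3) apply Lemma~\ref{lemma:push}a with $k=0$, $y=y_*$, $U=B(y_*,1)$, $V=D(a,a')$ and all choices of $D_l\in\{\inn W,\partial W,H\setminus W\}$. This gives a set of positive measure of points $h\in D(a,a')\cap U$ with $\tau(h+\gamma(l))=\tau(y_*+\gamma(l))$ for $l\in F\setminus\{0\}$. Then use Lemma~\ref{lemma:push}b, with $D_0=D(a,a')$, to replace the entries $\partial W$ at indices $l\ne0$ by $H\setminus W$ one after the other. The point $h'$ is found in the same way from the window $W'-s$. Altogether only countably many instances of the lemma are used.

Fix such a $\gamma$, and let $\Phi$ and $t$ be as in Lemma~\ref{lemma:local}.

\paragraph{Step 3: Identification of $t$.}
By symmetry we may assume $Z_1\neq\emptyset$. Let $C$ be a compact neighbourhood of $(\partial W+t)\cup(\partial W'-t)$, and take $F$ from Lemma~\ref{lemma:local}b. Call $y\in Z_1$ \emph{simple} if $y+l_H\notin\partial W$ for all $l\in(F+F)\setminus\{0\}$. By (G2), simple points are dense in $Z_1$.

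Let $y$ be simple. By \eqref{eq:type}, the coordinate $\omega_0$ takes both values on $\Omega_y=\Phi^{-1}\Omega'_{y+t}$. So some coordinate $k\in F$ takes both values on $\Omega'_{y+t}$, which means that $y+t+k_H\in\partial W'$. Choose a neighbourhood $U$ of $y$ with $U+k_H\subseteq C$, so small that each set $U+l_H$ with $l\in(F+F)\setminus\{0\}$ lies in $\inn W$ or in $H\setminus W$.

For $h\in U$ and $\omega\in\Omega_h$, the value $(\Phi\omega)_k=(\Phi\sigma_k\omega)_0$ is a function of $\omega|_{k+F}$. All these coordinates, with the possible exception of $\omega_0$, are the same for all such $h$ and $\omega$. Hence $(\Phi\omega)_k=\beta(\omega_0)$ for a single map $\beta:\{0,1\}\to\{0,1\}$. It is a permutation, because $(\Phi\omega)_k$ takes both values on $\Omega_y$. Now \eqref{eq:type} yields
\[
h\in\partial W\iff h+t+k_H\in\partial W'\qquad(h\in U).
\]
As $W$ and $W'$ are disjoint, $t+k_H$ is a local symmetry of $\partial W\cup\partial W'$ at $y$, and therefore of $K$. Thus $t+k_H\in P$ and $y+t+k_H\in Z_2$.

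By (G1), at most one $k\in\LL$ satisfies $t+k_H\in P$. So $k$ is the same for all simple $y$, and $\overline{Z_1}+t+k_H\subseteq\overline{Z_2}$. The same argument for $\Phi^{-1}$ gives $s'$ with $\overline{Z_2}+s'\subseteq\overline{Z_1}$. A nonzero translation cannot map a nonempty compact subset of $\R^m$ into itself, so $s'=-(t+k_H)$. Hence \eqref{eq:s} holds with $s=t+k_H$. After composing $\Phi$ with a further translation we have $t=s$.

\paragraph{Step 4: Identification of the window.}
By Lemma~\ref{lemma:local}c it remains to show that $W'=W+s$. Suppose not, so that $y_*$ is defined. Take $F$ from Lemma~\ref{lemma:local}b for a compact set containing $B(y_*,1)$ and $B(y_*+s,1)$. For each pair $(a,a')$ that occurs at $y_*$ choose $h$ as in (G3).

On $\Omega_h$ the coordinates in $F\setminus\{0\}$ are constant, with values that do not depend on the pair. So there is one map $\beta:\{0,1\}\to\{0,1\}$ with $(\Phi\omega)_0=\beta(\omega_0)$ on all these $\Omega_h$, and \eqref{eq:type} gives $a'=\beta(a)$ for all pairs occurring at $y_*$. Using $h'$ and $\Phi^{-1}$ we find in the same way a map $\beta'$ with $a=\beta'(a')$ for all these pairs.

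If $\beta$ is a permutation, $y_*$ is matched. If $\beta$ is constant, then $a'$ is always the same singleton, and so is $a=\beta'(a')$. Then only one pair occurs, it consists of singletons, and $y_*$ is matched again. This contradicts the choice of $y_*$. \qed

\section{The exceptional set}\label{sec:exceptional}

We return to a fixed lattice $\LL\subset\R^d\times\R^m$ as in Example~\ref{ex:families}b. By \cite{FGJO}, Corollary~\ref{coro:conjectures} cannot be expected to hold for every similarity. The next theorem shows that it can fail for very many of them at once.

\begin{theorem}\label{theo:exceptional}
\begin{compactenum}[a)]
\item For each window $W$, the set of $A\in\Sim(m)$ for which the conclusion of Corollary~\ref{coro:conjectures} fails is contained in a $\sigma$-compact null set. In particular it is meagre.
\item Let $E\subseteq GL_m(\R)$ be $\sigma$-compact, and suppose that $\{A^{-1}l_H:A\in E\}$ is a null set for each $l\in\LL$. Then there is a topologically regular window $W$ with $m_H(\partial W)>0$ such that $X_{AW}$ is uniquely ergodic with entropy zero for all $A\in E$.
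\end{compactenum}
\end{theorem}

For $m\geqslant2$, part b) applies to the set consisting of all rotations and all dilations, because spheres and rays are null sets. For $m\leqslant2$ and $l\neq0$, the map $A\mapsto A^{-1}l_H$ is a diffeomorphism from $\Sim(m)$ onto an open subset of $\R^m$. In that case the two parts fit together exactly:

\begin{corollary}
Let $m\leqslant2$ and $E\subseteq\Sim(m)$. The following are equivalent.
\begin{compactenum}[(i)]
\item $E$ is contained in a $\sigma$-compact null set.
\item For some window $W$, formula \eqref{eq:moody} fails for all systems $X_{AW}$, $A\in E$.
\item For some topologically regular window $W$ with $m_H(\partial W)>0$, all systems $X_{AW}$, $A\in E$, are uniquely ergodic with entropy zero.
\end{compactenum}
\end{corollary}

The window in part b) is built so that two nearby lattice points never fall into small holes at the same time. For a single lattice this mechanism appears in \cite{FGJO}.

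\begin{proof}[Proof of Theorem~\ref{theo:exceptional}]
a) The measure of a cell depends continuously on $A$, because translation is continuous in $L^1_{loc}$. Hence each of the countably many implications in $(\ast)$ fails on the intersection of an open and a closed subset of $\Sim(m)$. Such a set is $\sigma$-compact, and it is null by Lemma~\ref{lemma:push}b.

\smallskip\noindent
b) Write $E$ as an increasing union of compact sets $E_j$, and $\LL\setminus\{0\}$ as an increasing union of finite symmetric sets $F_j$. The sets $N_j:=\{A^{-1}l_H:A\in E_j,\ l\in F_j\}$ are compact, null, symmetric and increasing, and they do not contain $0$.

Let $Q:=[0,1]^m$, and let the open balls $B_1,B_2,\dots$ form a base of $\inn Q$. We define compact sets $C_j$ and open holes $O_j$, starting from $C_0:=\emptyset$. If $B_j\subseteq C_{j-1}$, put $O_j:=\emptyset$ and $C_j:=C_{j-1}$. Otherwise choose a closed ball $D_j\subseteq B_j\setminus C_{j-1}$ so small that
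\[
D_j\cap(D_j+N_j)=\emptyset\qquad\text{and}\qquad m_H\big(D_j\cup(D_j+N_j)\big)<2^{-j-1}.
\]
Let $O_j$ be the concentric open ball of half the radius, and $C_j:=C_{j-1}\cup D_j\cup(D_j+N_j)$. By construction and the symmetry of $N_j$,
\begin{equation}\label{eq:holes}
(O_i+N_j)\cap O_{i'}=\emptyset\qquad\text{for all }i,i'\geqslant j.
\end{equation}

Put $W:=Q\setminus\bigcup_jO_j$. If $y\in\inn Q$ lies in no $C_j$, then $y\in W$ and every $B_j\ni y$ contains a hole, so $y\in\partial W$. Hence $m_H(\partial W)\geqslant1/2$. The balls $D_j$ are pairwise disjoint, so each shell $D_j\setminus O_j$ lies in $W$. An open ball around a point of $W$ that meets a hole also meets the interior of the shell around it. If it meets no hole, its intersection with $\inn Q$ lies in $W$. So $W$ is topologically regular.

Let $A\in E$, and work with the lattice $(\id\times A^{-1})\LL$ and the window $W$. Now every nonzero lattice point $l$ satisfies $l_H\in N_j$ for some $j$. The set $R:=\partial Q\cup\bigcup_j\partial O_j$ is null, so $\Lambda_R(\hx)=\emptyset$ for almost all $\hx=(g,h)+\LL$. For such an $\hx$ let $(\hx,\Lambda)\in Y_W$, and suppose that $\Lambda_W(\hx)\setminus\Lambda$ contains two distinct points $g+l_G$ and $g+l'_G$.

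Then there are $h_n\to h$ with $h_n+l_H\notin W$ and $h_n+l'_H\notin W$. The two limit points lie in $\inn Q$ and outside every $\overline{O_i}$. So for large $n$ the points $h_n+l_H$ and $h_n+l_H'$ lie in holes whose indices tend to infinity. This contradicts \eqref{eq:holes}.

Under any invariant measure on $Y_W$, the stationary random set $\Lambda_W(\hx)\setminus\Lambda$ therefore has at most one point. Its intensity must then be zero, so it is almost surely empty. Thus the graph measure is the only invariant measure on $Y_W$, and the Mirsky measure is the only one on $X_W$. As it has entropy zero, so has $X_W$, by the variational principle.
\end{proof}

\end{document}
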